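# Exact limits on CP violation asymmetries in rare $\Lambda_b\to\Lambda\ell^+\ell^-$ decay in the family non-universal $Z'$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study CP violation in $\Lambda_b\to\Lambda\ell^+\ell^-$ in the family non-universal $Z'$ model, leaving the non-local hadronic amplitudes arbitrary. For any lepton mass and any $q^2$ bin, we find the exact joint range of the unpolarized and the three lepton-polarized CP asymmetries. We then obtain in closed form the largest CP asymmetry of any angular observable, triple products included. It depends only on the Wilson coefficients and the lepton velocity. Conversely, three binned angular moments bound the CP-violating part of the $Z'$ couplings from both sides, with no hadronic input. For massless leptons these bounds are optimal. Under a mild condition, their dependence on $q^2$ fixes the magnitude of that part up to a twofold ambiguity.

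## I. Introduction

In the Standard Model (SM), $b\to s\ell^+\ell^-$ transitions occur only through loops, and their CP asymmetries are suppressed by the smallness of $V_{ub}V_{us}^*$. They are therefore a good place to look for new weak phases. A $Z'$ boson with family non-universal couplings [1] supplies such a phase at tree level, and makes the Wilson coefficients $C_9$ and $C_{10}$ complex.

In the baryonic sector, Paracha, Ahmed and Aslam [2] computed the unpolarized and lepton-polarized CP asymmetries of $\Lambda_b\to\Lambda\ell^+\ell^-$ in this model. With sum-rule form factors they found values of several percent, reaching about $0.1$ for $\tau$ leptons. They proposed to use these asymmetries to determine the $Z'$ parameters. Lepton polarizations in the same model were studied in Ref. [3]. After the angular analysis of Ref. [4], CP-odd and T-odd angular observables were evaluated in Refs. [5, 6]. Polarization observables with complex coefficients and lattice form factors were given recently in Ref. [7].

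In the mesonic sector, Refs. [8, 9] studied the enhancement of the rate asymmetry near the charmonium resonances. LHCb has now measured the phases of $C_9$ and $C_{10}$ in $B\to K^*\mu^+\mu^-$ [10].

Each of these works uses a calculation or a model of the non-local hadronic amplitudes. These amplitudes supply the strong phases. They are only partly known for $\Lambda_b$ decays [11], and their size is debated even for mesons [12]. It is thus unclear how large the asymmetries can really be, and what a measurement would imply for the $Z'$.

In the present work we answer both questions for arbitrary non-local amplitudes. We obtain:

1. the exact joint range of the four asymmetries introduced in Ref. [2];
2. the exact maximum of the CP asymmetry over all angular observables;
3. a necessary and sufficient condition on the $Z'$ couplings from binned moments;
4. a condition under which the resulting bounds become equalities.

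To our knowledge these results are new. The second uses a theorem of Lieb and Solovej [13] on spin coherent states.

Section II sets up the amplitudes and derives the four results. Section III gives numerical values and the conclusions.

## II. Theoretical Tool Box

The decay is governed by $H_{\rm eff}=-(4G_F/\sqrt2)V_{tb}V_{ts}^*\sum_iC_iO_i$. In the notation of Ref. [2], the $Z'$ changes two coefficients:

$$
C_9=C_9^{\rm SM}+\Lambda_{sb}|\mathcal B_{sb}|S_{LL},\qquad
C_{10}=C_{10}^{\rm SM}+\Lambda_{sb}|\mathcal B_{sb}|D_{LL},\qquad
\Lambda_{sb}=\frac{4\pi e^{-i\phi_{sb}}}{\alpha V_{tb}V_{ts}^*}. \tag{1}
$$

We write $C_9=x_9+iy_9$ and $C_{10}=x_{10}+iy_{10}$, with $x_{10}\ne0$. As in Ref. [2], we work at lowest order in QED, neglect $V_{ub}V_{us}^*$, and include no other new operators. We also neglect CP violation in $\Lambda\to p\pi^-$.

A photon couples only to the vector lepton current. The amplitude therefore has the form

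$$
\mathcal M\propto V_\mu\,\bar\ell\gamma^\mu\ell+A_\mu\,\bar\ell\gamma^\mu\gamma_5\ell,\qquad
V=C_9F+H,\qquad A=C_{10}F. \tag{2}
$$

Here $F_\mu\propto\langle\Lambda|\bar s\gamma_\mu(1-\gamma_5)b|\Lambda_b\rangle$. The vector $H$ contains the dipole term and all non-local terms, including resonances. **Nothing is assumed about $H$.**

A bar denotes the CP image of an event: particles are replaced by antiparticles, momenta are reversed and spins are kept. With $W=x_9F+H$,

$$
V=W+iy_9F,\qquad \bar V=W-iy_9F,\qquad \bar A=C_{10}^*F. \tag{3}
$$

For any observable $X$ we define the CP-even and CP-odd parts $X^{e,o}=(X\pm\bar X)/2$. With $s=q^2$, we abbreviate

$$
\hat m=\frac{2m_\ell}{\sqrt s},\quad \beta^2=1-\hat m^2,\quad \rho=1+\frac{\hat m^2}{2},\quad
\kappa=\frac{3\pi}{8}\hat m,\quad R_\beta^2=\rho y_9^2+\beta^2|C_{10}|^2. \tag{4}
$$

In the dilepton rest frame, let $\hat z$ point along the $\Lambda$ momentum. Let $\mathbf n$, with angles $(\theta,\varphi)$, point along the $\ell^-$ momentum. Between the lepton two-spinors, Eq. (2) reduces to $c_0+\boldsymbol\sigma\cdot\mathbf c$, where

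$$
c_0=-\hat mA_t,\qquad
\mathbf c=\mathbf V_\perp+\hat m(\mathbf n\cdot\mathbf V)\mathbf n+i\beta\,\mathbf n\times\mathbf A. \tag{5}
$$

Here $t$ labels the time component, and $\mathbf V_\perp$ is the part of $\mathbf V$ orthogonal to $\mathbf n$. After summing over the $\ell^+$ spin, the $\ell^-$ density matrix is

$$
|c_0|^2+|\mathbf c|^2+\boldsymbol\sigma\cdot\big[2\,{\rm Re}(c_0^*\mathbf c)+i\,\mathbf c\times\mathbf c^*\big]. \tag{6}
$$

We absorb the phase-space factors into the amplitudes, so that $d\Gamma/ds\,d\Omega=(3/8\pi)(|c_0|^2+|\mathbf c|^2)$, summed over baryon spins.

Expand the spatial vectors in $\epsilon_\pm=(\hat x\pm i\hat y)/\sqrt2$ and $\epsilon_0=\hat z$. Time reversal allows the helicity amplitudes $F_{\pm},F_0,F_t$ to be chosen real. The product $\langle X,Y\rangle=\sum X^*Y$ runs over baryon spins and the three spatial components, unless a subscript selects one component.

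The polarization axes are $\mathbf e_L=\mathbf n$, $\mathbf e_N\propto\hat z\times\mathbf n$ and $\mathbf e_T=\mathbf e_N\times\mathbf e_L$. Thus $N$ is normal to the decay plane, as in Refs. [7, 14]. In the basis $(\mathbf e_T,\mathbf e_N,\mathbf e_L)$,

$$
\epsilon_0=(-\sin\theta,0,\cos\theta),\qquad \epsilon_\pm=e^{\pm i\varphi}(\cos\theta,\pm i,\sin\theta)/\sqrt2 .
$$

For unpolarized baryons, components with different $J_z$ do not interfere. On integrating Eq. (6), terms odd in $\cos\theta$ vanish and $\sin\theta$ averages to $\pi/4$. The rate for $\ell^-$ spin along $\mathbf e_i$ is then $(\Gamma'+\Pi_i)/2$, with the standard structures [7, 14]

$$
\begin{aligned}
\Gamma'&=\rho\|V\|^2+\beta^2\|A\|^2+\tfrac32\hat m^2\|A_t\|^2, &
\Pi_L&=2\beta\,{\rm Re}\langle V,A\rangle,\\
\Pi_N&=\kappa\beta\,{\rm Im}\big(\langle V_+,A_+\rangle-\langle V_-,A_-\rangle\big), &
\Pi_T&=\kappa\big(2\,{\rm Re}\langle A_t,V_0\rangle-\|V_+\|^2+\|V_-\|^2\big).
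\end{aligned}\tag{7}
$$

The term ${\rm Im}\langle A_t,A_0\rangle$ is absent from $\Pi_N$ because $F$ is real. Inserting Eq. (3) gives

$$
\begin{aligned}
\Gamma'^{\,e}&=\rho\|W\|^2+R_\beta^2\|F\|^2+\tfrac32\hat m^2|C_{10}|^2\|F_t\|^2,\\
\Gamma'^{\,o}&=2\rho y_9\,{\rm Im}\langle F,W\rangle,\\
\Pi_L^o&=2\beta y_{10}\,{\rm Im}\langle F,W\rangle,\\
\Pi_N^o&=\kappa\beta\big[y_{10}{\rm Re}\big(\langle F_+,W_+\rangle-\langle F_-,W_-\rangle\big)-x_{10}y_9\big(\|F_+\|^2-\|F_-\|^2\big)\big],\\
\Pi_T^o&=2\kappa\,{\rm Im}\big[y_{10}\langle F_t,W_0\rangle-y_9\langle F_+,W_+\rangle+y_9\langle F_-,W_-\rangle\big].
\end{aligned}\tag{8}
$$

Let $\int$ denote integration over any bin in $s$. The asymmetries are

$$
\mathcal A^0_{CP}\equiv\mathcal A_{CP}=\frac{\int\Gamma'^{\,o}}{\int\Gamma'^{\,e}},\qquad
\mathcal A^i_{CP}=\frac{\int\Pi_i^o}{\int\Gamma'^{\,e}}\quad(i=L,N,T). \tag{9}
$$

The asymmetry for a given lepton spin, normalized to the total rate, is $(\mathcal A_{CP}+\mathcal A_{CP}^i)/2$. This is the decomposition used in Ref. [2], although we do not use the explicit expressions given there.

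To state the first result, define

$$
D=\int\Big(R_\beta^2\|F\|^2+\tfrac32\hat m^2|C_{10}|^2\|F_t\|^2\Big),\qquad
K=-\frac{x_{10}y_9}{2}\int\kappa\beta\big(\|F_+\|^2-\|F_-\|^2\big),
$$

and four vectors with components $(+,-,0)$:

$$
\begin{aligned}
g_0&=i\sqrt\rho\,y_9\,(F_+,F_-,F_0), & g_L&=\frac{i\beta y_{10}}{\sqrt\rho}(F_+,F_-,F_0),\\
g_N&=\frac{\kappa\beta y_{10}}{2\sqrt\rho}(F_+,-F_-,0), & g_T&=\frac{i\kappa}{\sqrt\rho}(-y_9F_+,\,y_9F_-,\,y_{10}F_t).
\end{aligned}
$$

**Result 1.** *Fix the form factors and the Wilson coefficients, and let $H$ vary. The closure of the set of values of the four asymmetries is a solid, possibly degenerate, ellipsoid. It is specified by*

$$
\sup_H\sum_i\nu_i\mathcal A^i_{CP}=\frac{\nu_NK}{D}+\sqrt{\frac{\nu_N^2K^2}{D^2}+\frac1D\int\Big\|\sum_i\nu_ig_i\Big\|^2}\qquad\text{for all real }\nu_i. \tag{10}
$$

*Proof.* Put $\omega=\sqrt\rho\,W$ and $\Sigma=D+\int\|\omega\|^2$. By Eq. (8), the denominator in Eq. (9) is $\Sigma$, and the numerators are $2\,{\rm Re}\int\langle g_i,\omega\rangle+2K\delta_{iN}$.

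Make the stereographic substitution $\zeta=2\sqrt D\,\omega/\Sigma$ and $\zeta_0=2D/\Sigma-1$. As $\omega$ varies, $(\zeta,\zeta_0)$ covers the unit sphere $\int\|\zeta\|^2+\zeta_0^2=1$, except for the point $(0,-1)$. In these variables

$$
\mathcal A^i_{CP}=\frac{1}{\sqrt D}\,{\rm Re}\int\langle g_i,\zeta\rangle+\delta_{iN}\frac KD(1+\zeta_0).
$$

This is an affine map into $\mathbb R^4$ from a real space of dimension greater than four. Its linear part has a kernel, so the sphere and the unit ball have the same image. That image is an ellipsoid, and the Cauchy–Schwarz inequality gives Eq. (10). ∎

For the unpolarized asymmetry, Eq. (10) gives

$$
|\mathcal A_{CP}|\le|y_9|\sqrt{\frac1D\int\rho\|F\|^2}\ \le\ \max_{\rm bin}\frac{\sqrt\rho\,|y_9|}{R_\beta}. \tag{11}
$$

The first bound is optimal for given form factors. The second needs no form factors, and is attained at fixed $s$ when $F_t=0$.

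### A. Longitudinal CP violation

In the same way,

$$
|\mathcal A^L_{CP}|\le|y_{10}|\sqrt{\frac1D\int\frac{\beta^2}{\rho}\|F\|^2}\ \le\ \max_{\rm bin}\frac{\beta|y_{10}|}{\sqrt\rho\,R_\beta}, \tag{12}
$$

with the same conditions for equality.

### B. Normal CP violation asymmetry

The range of $\mathcal A^N_{CP}$ is not centred on zero. Its endpoints are

$$
\frac KD\pm\sqrt{\frac{K^2}{D^2}+\frac{y_{10}^2}{4D}\int\frac{\kappa^2\beta^2}{\rho}\big(\|F_+\|^2+\|F_-\|^2\big)}. \tag{13}
$$

At fixed $s$ we have $\|F_+\|^2+\|F_-\|^2\le D/R_\beta^2$. Hence

$$
|\mathcal A^N_{CP}|\le\frac{\kappa\beta}{2R_\beta^2}\Big[|x_{10}y_9|+\sqrt{x_{10}^2y_9^2+y_{10}^2R_\beta^2/\rho}\Big], \tag{14}
$$

and this is attained when only $F_+$ is nonzero. If $D_{LL}=0$, then $\mathcal A^N_{CP}=2K/\int\Gamma'^{\,e}$, and no choice of $H$ can change its sign.

### C. Transverse CP asymmetry

For the remaining polarization, the optimal bound is

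$$
|\mathcal A^T_{CP}|^2\le\frac1D\int\frac{\kappa^2}{\rho}\Big[y_9^2\big(\|F_+\|^2+\|F_-\|^2\big)+y_{10}^2\|F_t\|^2\Big]. \tag{15}
$$

For given form factors, both $\mathcal A^N_{CP}$ and $\mathcal A^T_{CP}$ are therefore $O(m_\ell/\sqrt s)$, whatever the size of $H$.

### D. CP violation in the full angular distribution

Let $G$ be any function of the momenta and baryon spins in $\Lambda_b\to\Lambda(\to p\pi^-)\ell^+\ell^-$, with $|G|\le1$. At fixed $s$, define

$$
\mathcal A[G]=\frac{\int G\,(d\Gamma-d\bar\Gamma)}{\int(d\Gamma+d\bar\Gamma)} .
$$

This covers the rate, forward–backward and triple-product asymmetries, for polarized or unpolarized $\Lambda_b$. Put $X=\beta|y_{10}|$ and $Y=|y_9|$.

**Result 2.** *The supremum of $|\mathcal A[G]|$ over all $G$, $F$ and $H$ is attained and equals*

$$
\mathcal T=\frac{M}{\sqrt\rho\,R_\beta},\qquad
M=\begin{cases}\rho Y,& X\le Y,\\[2pt] \tfrac34X(1+x_0^2)-\tfrac12\beta^2Yx_0^3,& X>Y,\end{cases} \tag{16}
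$$

*where*

$$
x_0=\frac{(1+\hat m^2)Y}{X+\sqrt{X^2-(1-\hat m^4)Y^2}} .
$$

*In a bin, every such asymmetry is at most the largest value of $\mathcal T$ in that bin.*

*Proof.* We first reduce the problem to a single spin-1 state. Let $j$ label the baryon spins and the proton direction. The decay of the $\Lambda$ preserves norms, so $\sum_j|\mathbf F_j|^2=\|F\|^2$, and similarly for $W$.

The operator $J_n=i\,\mathbf n\times$ is the spin-1 helicity along $\mathbf n$. By Eq. (5), the rate summed over lepton spins is $3/8\pi$ times

$$
\hat m^2|A_t|^2+\mathbf V^\dagger(1-\beta^2\mathbf n\mathbf n^T)\mathbf V+\beta^2|\mathbf A_\perp|^2+2\beta\,{\rm Re}(\mathbf V^\dagger J_n\mathbf A). \tag{17}
$$

Since $\mathbf F^\dagger J_n\mathbf F$ is real, the CP-odd part of Eq. (17) is

$$
2\,{\rm Im}(\mathbf F_j^\dagger O_n\mathbf W_j),\qquad O_n=y_9(1-\beta^2\mathbf n\mathbf n^T)+\beta y_{10}J_n .
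$$

This equals $2\,{\rm Tr}(O_nZ_j)$, where $Z_j=(\mathbf W_j\mathbf F_j^\dagger-\mathbf F_j\mathbf W_j^\dagger)/2i$ is Hermitian and has trace norm at most $|\mathbf F_j||\mathbf W_j|$. Diagonalize $Z_j$ and apply the Cauchy–Schwarz inequality to the sum over $j$. This gives

$$
|\mathcal A[G]|\,\Gamma'^{\,e}\le2\|F\|\|W\|\max_{|e|=1}M(e),\qquad M(e)=\frac{3}{8\pi}\int d\Omega\,|e^\dagger O_ne| .
$$

Equation (8) gives $\Gamma'^{\,e}\ge2\sqrt\rho\,R_\beta\|F\|\|W\|$. It remains to show that $\max_eM(e)=M$.

Let $q_\pm(\mathbf n)$ be the probability that $e$ has helicity $\pm1$ along $\mathbf n$. Then $q_-(\mathbf n)=q_+(-\mathbf n)$ and

$$
e^\dagger O_ne=y_9\big[\hat m^2+\beta^2(q_++q_-)\big]+\beta y_{10}(q_+-q_-).
$$

The first term is even under $\mathbf n\to-\mathbf n$ and the second is odd. Averaging the modulus over $\pm\mathbf n$ therefore selects the larger of their moduli. Each $q_\pm$ has angular average $1/3$. With $[x]_+=\max(x,0)$, we obtain

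$$
M(e)=\rho Y+\frac{3}{4\pi}\int d\Omega\,[B]_+,\qquad
B=(X-\beta^2Y)q_+-(X+\beta^2Y)q_--\hat m^2Y. \tag{18}
$$

If $X\le Y$, then $B\le\hat m^2Y(q_+-1)\le0$, so $M(e)=\rho Y$.

Now let $X>Y$. For the coherent state $e=\epsilon_+$ we have $q_\pm=(1\pm x)^2/4$ with $x=\cos\theta$. Then $B=Xx-Y(1+\hat m^2+\beta^2x^2)/2$, which increases with $x$ and vanishes at $x_0$.

Put $t_\pm=(1\pm x_0)^2/4$. For every $e$,

$$
B=(X-\beta^2Y)(q_+-t_+)+(X+\beta^2Y)(t_--q_-),
$$

and both coefficients are positive. Hence

$$
[B]_+\le(X-\beta^2Y)[q_+-t_+]_++(X+\beta^2Y)[t_--q_-]_+ . \tag{19}
$$

For $e=\epsilon_+$, Eq. (19) is an equality, because both brackets are positive exactly when $x>x_0$.

We now use Theorem 2.1 of Ref. [13]. It states that, for any spin and any convex $f:[0,1]\to\mathbb R$, the integral $\int d\Omega\,f(q_+(\mathbf n))$ is maximized by coherent states. Here $q_+$ is the probability of maximal helicity along $\mathbf n$.

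Both brackets in Eq. (19) are convex functions, and $q_-$ has the same distribution on the sphere as $q_+$. Therefore $M(e)\le M(\epsilon_+)$. Evaluating Eq. (18) for $\epsilon_+$, and using $Y(1+\hat m^2)=2Xx_0-\beta^2Yx_0^2$, gives Eq. (16).

All the inequalities become equalities if only $F_+$ is nonzero, $W=iR_\beta F/\sqrt\rho$, and $G={\rm sign}(\epsilon_+^\dagger O_n\epsilon_+)$. Finally, a binned asymmetry is a rate-weighted average of unbinned ones. ∎

For massless leptons, $M\le\max(X,Y)$, so Result 2 implies

$$
|\mathcal A[G]|\le\frac{\max(|{\rm Im}\,C_9|,\,|{\rm Im}\,C_{10}|)}{\sqrt{({\rm Im}\,C_9)^2+|C_{10}|^2}} . \tag{20}
$$

The proof of the upper bound used neither the reality of $F$ nor the spins of the hadrons. The bound thus holds for every flavour-specific $b\to s\ell^+\ell^-$ decay.

These limits are stable against a small CP-odd term $H'$ in $H$, such as the one proportional to $V_{ub}V_{us}^*$. Suppose that $\|H'\|\le\eta\|F\|$. By Eq. (8), the joint amplitude vector of the decay and its conjugate changes by a relative norm of at most $\delta=\eta\sqrt\rho/R_\beta$. Each asymmetry above is the expectation value, in the normalized vector, of an operator of norm at most one. It therefore changes by at most $2\delta$.

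### E. The $Z'$ couplings from the asymmetries

We turn to the inverse problem for unpolarized $\Lambda_b$, using no lepton spins. Let $h=\pm1$ be twice the $\Lambda$ helicity. For each $h$, angular momentum allows one transverse amplitude, with $J_z=-h$, which we label by $1$.

Let $\theta_\Lambda$ be the proton helicity angle and $\alpha_\Lambda$ the decay parameter. After the azimuthal integration, Eq. (17) gives (compare Ref. [4])

$$
\frac{d\Gamma}{ds\,d\cos\theta\,d\cos\theta_\Lambda}=\frac38\sum_h(1+h\alpha_\Lambda\cos\theta_\Lambda)
\Big[U_h\frac{1+\cos^2\theta}{2}+L_h\sin^2\theta-h\Phi_h\cos\theta\Big]. \tag{21}
$$

Dropping the index $h$, the coefficients are

$$
\begin{aligned}
U&=\beta^2(|V_1|^2+|A_1|^2)+I, & L&=\beta^2(|V_0|^2+|A_0|^2)+I/2,\\
\Phi&=2\beta\,{\rm Re}(V_1^*A_1), & I&=\hat m^2(|A_t|^2+|V_0|^2+|V_1|^2).
\end{aligned}
$$

For either $h$ and any bin, put $\mathcal N=\int U^e/\beta^2$ and form the measurable ratios

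$$
a=\frac1{\mathcal N}\int\frac{(1-\hat m^2/2)U^o-\hat m^2L^o}{\beta^2\rho},\qquad
b=\frac1{\mathcal N}\int\frac{\Phi^o}{\beta},\qquad
p=\frac1{\mathcal N}\int\frac{\Phi^e}{\beta}. \tag{22}
$$

The first integrand is exactly the CP-odd part of $|V_1|^2$. Thus $a$ and $b$ are CP asymmetries, and $p$ is a CP-averaged forward–backward asymmetry.

Let $R^2=y_9^2+|C_{10}|^2$ and $(u,v,c)=(y_9,y_{10},x_{10})/R$. We measure the CP-violating part of the $Z'$ couplings by the angle $\Theta\in[0,\pi/2)$ with

$$
\sin^2\Theta=u^2+v^2,\qquad
\tan\Theta=\frac{|{\rm Im}\,\Lambda_{sb}|\,|\mathcal B_{sb}|\sqrt{S_{LL}^2+D_{LL}^2}}{|{\rm Re}\,C_{10}|}.
$$

**Result 3.** *For any $F$, $H$ and lepton mass, there is a $\xi\in[-1,1]$ such that*

$$
a=u\xi,\qquad b=v\xi,\qquad (p-uv)^2\le(1-u^2)(1-v^2)(1-\xi^2). \tag{23}
$$

*For $m_\ell=0$, every triple $(a,b,p)$ obeying Eq. (23) is produced by some $H$.*

*If $(a,b)\ne(0,0)$, Eq. (23) is equivalent to $(u,v)\parallel(a,b)$ together with*

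$$
\frac{a^2+b^2}{1-(B_+-B_-)^2}\le\sin^2\Theta\le\frac{a^2+b^2}{1-(B_++B_-)^2},\qquad
B_\pm=\tfrac12\sqrt{(1\pm p)^2-(a\pm b)^2}. \tag{24}
$$

The proportionality of $(a,b)$ to $(y_9,y_{10})$ is elementary, and its analogue appears in the low-recoil formulas of Ref. [15]. The content of Result 3 is the inequality.

*Proof.* Define $f=\int F_1^2$ and $w=w_1+iw_2=f^{-1}\int F_1W_1$. The Cauchy–Schwarz inequality and $I\ge0$ give $\mathcal N=fQ$, where $Q=|w|^2+R^2+d^2$ for some $d^2\ge0$. From Eq. (3),

$$
a=\frac{2y_9w_2}{Q},\qquad b=\frac{2y_{10}w_2}{Q},\qquad p=\frac{2(x_{10}w_1+y_9y_{10})}{Q}. \tag{25}
$$

Set $\xi_1=2Rw_1/Q$, $\xi=2Rw_2/Q$ and $\xi_3=2R^2/Q-1$. Then $a=u\xi$, $b=v\xi$, and

$$
\xi_1^2+\xi^2+\xi_3^2=1-\frac{4R^2d^2}{Q^2},\qquad p-uv=c\xi_1+uv\xi_3 .
$$

Since $c^2+u^2v^2=(1-u^2)(1-v^2)$, it follows that

$$
(1-u^2)(1-v^2)(1-\xi^2)-(p-uv)^2=(c\xi_3-uv\xi_1)^2+(c^2+u^2v^2)\frac{4R^2d^2}{Q^2}. \tag{26}
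$$

This proves Eq. (23).

For the converse at $m_\ell=0$, choose $W_1(s)=wF_1(s)$, so that $d=0$. As $w$ varies, $(\xi_1,\xi,\xi_3)$ covers the unit sphere except for $(0,0,-1)$, and the sphere projects onto the whole region (23). The missing point corresponds to $a=b=p=0$, which is also produced by $w=-y_9y_{10}/x_{10}$.

It remains to derive Eq. (24). The $B_\pm$ are real, because Eq. (25) gives

$$
Q\,(1\pm p+a\pm b)=|w+iy_9\pm C_{10}|^2+d^2\ge0,
$$

and the CP image of this relation reverses the signs of $a$ and $b$. They satisfy $B_+^2+B_-^2=(1+p^2-a^2-b^2)/2$ and $B_+^2-B_-^2=p-ab$. Substituting $u=a/\xi$ and $v=b/\xi$ and expanding, we find

$$
\xi^2\big[(p-uv)^2-(1-u^2)(1-v^2)(1-\xi^2)\big]
=\big[1-\xi^2-(B_++B_-)^2\big]\big[1-\xi^2-(B_+-B_-)^2\big].
$$

The inequality in Eq. (23) therefore says that $(B_+-B_-)^2\le1-\xi^2\le(B_++B_-)^2$. With $\sin^2\Theta=(a^2+b^2)/\xi^2$, this is Eq. (24). ∎

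We call the two limits in Eq. (24) $\Theta_{\min}$ and $\Theta_{\max}$, and set $\Theta_{\max}=\pi/2$ if the upper limit exceeds one. The common sign of $y_9$ and $y_{10}$ is not fixed by these moments.

Now take $m_\ell=0$ and unbinned data, so that $w(s)=W_1/F_1$. In the complex $w$ plane, consider the circle

$$
\mathcal C:\quad |w|^2+2kw_1=R^2,\qquad k=y_9y_{10}/x_{10}. \tag{27}
$$

**Result 4.** *Let $\Theta\ne0$. Suppose that $w(s)$ is continuous on an interval, and lies inside $\mathcal C$ at one point and outside it at another. Then $w(s_*)\in\mathcal C$ for some $s_*$. If $w_2(s_*)\ne0$, then*

$$
\Theta=\begin{cases}\max_s\Theta_{\min}(s),&|w_1(s_*)|\le|x_{10}|,\\[2pt] \min_s\Theta_{\max}(s),&|w_1(s_*)|\ge|x_{10}|.\end{cases} \tag{28}
$$

*The data thus fix $\Theta$ up to a twofold ambiguity. If crossings of both kinds occur, the two values coincide.*

*Proof.* The point $s_*$ exists by continuity. There $d=0$, $Q=2(R^2-kw_1)$ and $w_2^2=R^2-2kw_1-w_1^2$. Put $r^2=R^2+k^2$. Substitution in Eq. (25) gives

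$$
\sqrt{1-\xi^2}=\frac{2r|w_1|}{Q},\qquad B_\pm=\frac{r|w_1\pm x_{10}|}{Q}.
$$

Hence $\sqrt{1-\xi^2}$ equals $|B_+-B_-|$ when $|w_1|\le|x_{10}|$, and equals $B_++B_-$ when $|w_1|\ge|x_{10}|$. The corresponding bound in Eq. (24) is saturated at $s_*$, and it holds at every other $s$. ∎

If instead $w_2(s_*)=0$, the right side of Eq. (26) still vanishes. Then $u^2+v^2-2puv=1-p^2$ at $s_*$. This fixes $\Theta$ once $u:v$ is known, provided that $|u|\ne|v|$.

The crossing hypothesis needs only crude information. Near the photon pole or the $J/\psi$, $|w|$ is large, so $w$ lies outside $\mathcal C$. At a zero of $p$ we have $w_1=-k$, so $w$ lies inside $\mathcal C$ whenever $|w|<R$. Since $U^e=(|w|^2+R^2)F_1^2$, a sufficient condition is

$$
U^e<2|C_{10}|^2F_1^2\qquad\text{at the zero of }p. \tag{29}
$$

For small weak and strong phases $U^e\simeq|C_{10}|^2F_1^2$ at this zero, so Eq. (29) holds with a margin of a factor of two.

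The closest earlier observation concerns $B\to K^*\mu^+\mu^-$ with real coefficients. There the height of the maximum of the observable $P_2$ is insensitive to $C_{7,9,10}$ [16]. Result 4 treats arbitrary weak and strong phases, and separates the two.

## III. Numerical Analysis

All numbers in this section follow by direct substitution in the formulas above. We use four sets of coefficients:

- $\mathcal S1$ and $\mathcal S2$ are the central values of the scenarios of Ref. [2], with $C_{10}^{\rm SM}=-4.669$, $\alpha^{-1}=137$ and $V_{tb}V_{ts}^*=-0.045$. They serve only for comparison with that work.
- Case I is the benchmark of that name in Ref. [5].
- The last set consists of the LHCb central values [10]. That fit uses a hadronic model for $B\to K^*$ and floats right-handed coefficients, so we use it as an illustration.

**Table I.** Largest possible moduli of the asymmetries at $s=17\ {\rm GeV}^2$, from Eqs. (11), (12), (14) and (16). No hadronic input is used.

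| Set | $\ell$ | $y_9$ | $C_{10}$ | $\mathcal A_{CP}$ | $\mathcal A^L_{CP}$ | $\mathcal A^N_{CP}$ | $\mathcal T$ |
|---|---|---|---|---|---|---|---|
| $\mathcal S1$ | $\mu$ | $1.11$ | $-3.81+2.66i$ | 0.23 | 0.56 | 0.023 | 0.44 |
| $\mathcal S1$ | $\tau$ | $1.11$ | $-3.81+2.66i$ | 0.48 | 0.43 | 0.41 | 0.50 |
| $\mathcal S2$ | $\mu$ | $1.00$ | $-4.38+2.08i$ | 0.20 | 0.42 | 0.019 | 0.33 |
| $\mathcal S2$ | $\tau$ | $1.00$ | $-4.38+2.08i$ | 0.43 | 0.33 | 0.38 | 0.43 |
| Case I | $\mu$ | $-0.86$ | $-4.16$ | 0.20 | 0 | 0.012 | 0.20 |
| LHCb | $\mu$ | $-0.23$ | $-4.04-0.17i$ | 0.057 | 0.042 | 0.004 | 0.057 |

**Unpolarized CP violation asymmetry:**

- The values found in Ref. [2], and the value $-0.034$ found at high $s$ for Case I [5], lie well inside the allowed ranges. The gap shows how much these predictions rest on hadronic input.
- The CP-averaged moment $p$ closes much of this gap. For $y_{10}=0$, Eq. (23) reads $|a|\le|u|\sqrt{1-p^2/(1-u^2)}$. In Case I, $|p|=0.93$ lowers the limit on $|a|$ from $0.20$ to $0.063$.

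**Polarized and angular CP violation asymmetries:**

- For $\mathcal S1$ and $\mathcal S2$, the normal asymmetry of muons at this $s$ cannot exceed about $2\%$. For $\tau$ leptons its limit is comparable to the others.
- For the LHCb central values and $s\ge1\ {\rm GeV}^2$, no asymmetry $\mathcal A[G]$ of the muon mode can exceed $6\%$.
- Moving ${\rm Im}\,C_9$, ${\rm Im}\,C_{10}$ and $|C_{10}|$ by two standard deviations each, in the unfavourable direction, raises this limit to about $13\%$.

**Determination of the $Z'$ couplings:**

- Suppose that a bin yields $a=-0.036$, $b=0$ and $p=-0.93$. These values arise in Case I for $w\simeq3.2+0.6i$.
- Equation (24) then gives $0.10\le\sin\Theta\le0.36$, while the true value is $0.20$. An asymmetry of a few percent thus fixes $\sin\Theta$ within a factor of two, without form factors or a charm-loop model.

To conclude, we have found the exact ranges of the CP asymmetries of $\Lambda_b\to\Lambda\ell^+\ell^-$ in the family non-universal $Z'$ model, and the exact maximum over all angular observables. We have also shown how measured moments bound the CP-violating $Z'$ couplings from both sides, and when the bounds become equalities.

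The limits are optimal in the sense that they cannot be improved without further hadronic information. They do not say where in the allowed range QCD lies. For massive leptons the inequalities of Result 3 remain exact, but their optimality and the equalities of Result 4 are established only for $m_\ell=0$. An asymmetry found outside these limits could not be attributed to strong interactions. It would require different Wilson coefficients or a source of CP violation outside Eqs. (2) and (3).
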